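# A direct proof that 2-pseudoconcave quadrics are inflexible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brinkschulte and Hill proved that the CR functions and the CR embedding of a 2-pseudoconcave quadric persist under small compactly supported deformations of the CR structure. We give a short, self-contained proof, valid in every codimension. All the estimates come from one integration-by-parts identity for the deformed structure.

## 1. The theorem and its earlier proofs

Let $H=(H_1,\dots,H_d)$ be Hermitian forms on $\mathbb C^n$, and let
$$M=\{(z,w)\in\mathbb C^n\times\mathbb C^d:\ \operatorname{Im}w=H(z)\}.$$
The quadric $M$ is *2-pseudoconcave* if $\xi\cdot H$ has at least two positive and two negative eigenvalues for every $\xi\in\mathbb R^d\setminus\{0\}$.

A *compactly supported deformation* of $M$ is a smooth family $(M_a)_{a>0}$ of formally integrable CR structures of type $(n,d)$ on $M$. They are required to equal the structure $M_0=M$ outside a fixed compact set $K$, and to converge to it in $C^\infty$ as $a\to0$. The parameter may also run through a sequence tending to $0$. The complex tangent bundle may vary with $a$.

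**Theorem** (Brinkschulte–Hill [1]). *Let $(M_a)$ be a compactly supported deformation of a 2-pseudoconcave quadric $M$. There are $a_0>0$ and a compact set $K'\subset M$ with the following properties.*

1. *For $a\le a_0$ and every smooth CR function $f$ on $M$, there is a smooth CR function $f_a$ on $M_a$ that equals $f$ outside $K'$.*
2. *As $a\to0$, $f_a-f\to0$ uniformly with all derivatives.*
3. *For $a\le a_0$, $M_a$ has a CR embedding into $\mathbb C^{n+d}$.*

**Earlier proofs.** I know of two. The proof in [1] combines:

- (i) a weighted $L^2$ estimate on the undeformed quadric, obtained by a partial Fourier transform;
- (ii) the subelliptic estimates of Folland–Kohn [3] and Hill–Nacinovich [4], whose proofs must be inspected to obtain uniformity in $a$;
- (iii) a contradiction argument with Rellich's lemma, which uses (ii) to transfer (i) to $M_a$;
- (iv) a Hartogs extension theorem for CR functions, which gives compact support.

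The proof in [2] also covers non-quadratic submanifolds, which are not treated here. It keeps (ii) and (iii). It replaces (i) and (iv) by duality and an $L^2$ existence theorem based on integral formulas. Its authors describe [1] as the more self-contained proof. Related stability theorems for compact manifolds assume that the complex tangent bundle is fixed [6], or assume 3-pseudoconcavity [7].

**What is new.** The contribution is the proof. In [1] the Levi form is diagonalized separately at each frequency, which requires translation invariance. We use instead one matrix Fourier multiplier, a smoothed projection onto the positive eigenspace of the Levi form. It almost commutes with the deformed operators. A computation about as long as (i) therefore works directly on $M_a$, and it also gains half a derivative. This removes (ii) and (iii). The same estimate, applied to the solution multiplied by powers of a CR function, replaces (iv).

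No theorem of CR analysis is quoted. Besides elementary Fourier, Sobolev and Hilbert space theory, we use two textbook facts. Write $\Lambda=(1-\Delta)^{1/2}$, and let $W^s$ be the Sobolev space with norm $\|u\|_s=\|\Lambda^su\|_{L^2}$.

- **(F)** *Friedrichs' lemma.* Let $T$ be a first-order system with smooth coefficients. If $u\in L^2$ has compact support and $Tu\in L^2$, its mollifications satisfy $u_\varepsilon\to u$ and $Tu_\varepsilon\to Tu$ in $L^2$.
- **(C)** The commutator $[\Lambda^s,\phi]$ is bounded from $W^{t+s-1}$ to $W^t$, uniformly for $\phi$ in a bounded subset of $C_c^\infty$.

**Credit.** The Gaussian weight, the partial Fourier transform and the plan of solving $\bar\partial_{M_a}u=\bar\partial_{M_a}f$ are as in [1]. Lower bounds by the positive eigenvalues of a commutator matrix go back to Hörmander [5]. Lemma 1 uses the easy, smooth case of Calderón's commutator estimate. The computation for forms is that of Morrey, Kohn and Hörmander. Deducing support from growing weights is a device of Carleman and of Andreotti–Vesentini.

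## 2. Notation

Use $(z,x)$, with $x=\operatorname{Re}w$, as coordinates on $M$, and put $D=-i\partial_x$. Inner products, the norm $\|\cdot\|$ and formal adjoints refer to Lebesgue measure. Throughout, $a\ge 0$ is small and constants $C$ do not depend on $a$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $a$, uniformly in the functions being estimated.

The bundle $T^{0,1}M$ has the frame
$$L_j=\partial_{\bar z_j}+(\partial_{\bar z_j}H)\cdot D,\qquad 1\le j\le n.$$
For small $a$, the bundle $T^{0,1}M_a$ has a unique frame $Z_1,\dots,Z_n$ with $Z_j\bar z_k=\delta_{jk}$. The coefficients of $Z_j-L_j$ are supported in $K$ and tend to $0$ in $C^\infty$. The bracket $[Z_j,Z_k]$ lies in $T^{0,1}M_a$ and annihilates every $\bar z_l$, so it vanishes. Hence the operators
$$A_j=e^{|z|^2/2}\,Z_j\,e^{-|z|^2/2}$$
commute.

For $a=0$ we have $A_j=L_j-z_j/2$ and $A_k^*=-\partial_{z_k}+(\partial_{z_k}H)\cdot D-\bar z_k/2$. Consequently, for general $a$,
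$$[A_k^*,A_j]=c_{jk}(D)+R_{jk},\tag{1}$$
where
$$c(\xi)=I+h(\xi),\qquad h_{jk}(\xi)=-2\,\partial_{\bar z_j}\partial_{z_k}(\xi\cdot H).$$
Here $R_{jk}$ is a first-order operator whose coefficients are supported in $K$ and tend to $0$ in $C^\infty$.

Let $\lambda_1(\xi)\ge\dots\ge\lambda_n(\xi)$ be the eigenvalues of the Hermitian matrix $h(\xi)$. By 2-pseudoconcavity and homogeneity, there are $0<\alpha\le\beta$ with
$$\alpha|\xi|\le\lambda_2(\xi)\le\lambda_1(\xi)\le\beta|\xi|.\tag{2}$$
The largest eigenvalue of $c(\xi)$ is $\mu(\xi)=1+\lambda_1(\xi)$, which is comparable to $1+|\xi|$.

We use the same letter for a function $m(\xi)$ and for the Fourier multiplier $m(D)$ in the variable $x$. For $u\in C_c^\infty(M)$, put $Au=(A_ju)_j$, $A^*u=(A_j^*u)_j$, and
$$N(u)^2=\|Au\|^2+\|A^*u\|^2+\|\mu^{1/2}u\|^2 .$$
Note that $\|u\|\le N(u)$. Our multipliers send test functions to functions that vanish for large $|z|$ and have all derivatives in $L^2$. This justifies the integrations by parts below.

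## 3. The identity

Let $\mathcal Y=\{1,A_1,\dots,A_n,A_1^*,\dots,A_n^*\}$. In this section $m(\xi)$ is a fixed function that is positively homogeneous of degree $0$ and Lipschitz on the unit sphere.

**Lemma 1.** *Let $R$ be a first-order operator with smooth coefficients supported in a fixed compact set, and let $|R|$ be the $C^{d+2}$ norm of its coefficients. For $u\in C_c^\infty$ and $Y\in\mathcal Y$,*
$$\|\mu^{-1/2}Ru\|\le C|R|\,N(u),\tag{3}$$
$$\|[m,Y]u\|\le o(1)\,N(u).\tag{4}$$

*Proof.* The fields $Z_j,\bar Z_j,D_l$ form a frame of $\mathbb CTM$ that converges to the one for $a=0$. So we can write
$$R=\sum_{X\in\mathcal Y}\phi_XX+\sum_l\psi_lD_l,\tag{5}$$
where $\phi_X$ and $\psi_l$ are supported in the fixed compact set and have $C^{d+2}$ norm at most $C|R|$.

Let $\phi$ be one of these coefficients. After Fourier transformation in $x$, the operators
$$\mu^{-1/2}\phi D_l\,\mu^{-1/2},\qquad [m,\phi],\qquad [m,\phi]D_l$$
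have kernels $(2\pi)^{-d}k(\xi,\eta)\hat\phi(z,\xi-\eta)$, where $k$ is, respectively,
$$\frac{\eta_l}{\sqrt{\mu(\xi)\mu(\eta)}},\qquad m(\xi)-m(\eta),\qquad \big(m(\xi)-m(\eta)\big)\eta_l .$$
In each case $|k|\le C(1+|\xi-\eta|)$. For the first, use $1+|\eta|\le(1+|\xi|)(1+|\xi-\eta|)$. For the third, use $\big|\xi/|\xi|-\eta/|\eta|\big|\le2|\xi-\eta|/|\eta|$. By Young's inequality, all three operators have $L^2$ norm at most
$$C\sup_z\int(1+|\xi|)\,|\hat\phi(z,\xi)|\,d\xi\le C|R|.$$
The bound for the first operator, together with (5) and $\mu\ge1$, gives (3).

For (4), write $Y=Y^0+R$, where $Y^0$ is the corresponding operator for $a=0$. Then $|R|=o(1)$. The coefficients of $Y^0$ do not depend on $x$, so $Y^0$ commutes with $m$. By (5),
$$[m,Y]=\sum_X\big([m,\phi_X]X+\phi_X[m,X]\big)+\sum_l[m,\psi_l]D_l .$$
Thus the finite quantity $S=\sum_Y\|[m,Y]u\|$ satisfies $S\le o(1)(N(u)+S)$, which gives (4). ∎

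**Lemma 2.** *For $u,v\in C_c^\infty$,*
$$(mA_ju,A_kv)-(mA_k^*u,A_j^*v)=(m\,c_{jk}u,v)+o(1)N(u)N(v).\tag{6}$$

*Proof.* By integration by parts, the left side equals
$$(m[A_k^*,A_j]u,v)+(A_ju,[\bar m,A_k]v)-(A_k^*u,[\bar m,A_j^*]v).$$
The last two terms are $o(1)N(u)N(v)$ by (4). Insert (1) into the first term. The resulting error $(\mu^{-1/2}R_{jk}u,\ \bar m\mu^{1/2}v)$ is $o(1)N(u)N(v)$ by (3). ∎

## 4. The estimates

For $v=(v_1,\dots,v_n)$ put
$$Q(v)=\sum_{j<k}\|A_jv_k-A_kv_j\|^2+\Big\|\sum_jA_j^*v_j\Big\|^2 .$$

**Proposition 3.** *For all sufficiently small $a\ge0$ and all $u,v_1,\dots,v_n\in C_c^\infty$,*
$$N(u)\le C\|Au\|,\qquad \|v\|^2\le C\,Q(v).\tag{7}$$

*Proof.* Choose $\theta\in C_c^\infty(\mathbb R)$, supported in $(0,\infty)$, with $0\le\theta\le1$ and $\theta=1$ on $[\alpha,\beta]$. Define the Hermitian matrix
$$P(\xi)=\theta\big(h(\xi/|\xi|)\big).$$
It is Lipschitz on the sphere, because $\theta(h)=\frac1{2\pi}\int\hat\theta(t)e^{ith}\,dt$. Also $0\le P\le I$. With $\kappa=\alpha/\beta\in(0,1]$, (2) gives
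$$\operatorname{tr}(Pc)=\sum_i\theta(\lambda_i/|\xi|)(1+\lambda_i)\ge(1+\lambda_1)+(1+\lambda_2)\ge(1+\kappa)\mu .$$

Apply (6) with $m=P_{kj}$ and $v=u$, and sum over $j,k$. The first sum on the left is at most $\|Au\|^2$, since $P\le I$. The subtracted sum is nonnegative, since the transpose of $P$ is positive semidefinite. Therefore
$$(1+\kappa)\|\mu^{1/2}u\|^2\le\|Au\|^2+o(1)N(u)^2.\tag{8}$$

Next apply (6) with $m=1$, $j=k$ and $v=u$. Since $|c_{jj}|\le C\mu$,
$$\|A^*u\|^2\le\|Au\|^2+C\|\mu^{1/2}u\|^2+o(1)N(u)^2 .$$
With (8), this gives $N(u)^2\le C\|Au\|^2+o(1)N(u)^2$, which proves the first estimate.

Finally, expanding the squares gives
$$Q(v)=\sum_k\|Av_k\|^2-\sum_{j,k}\Big[(A_jv_k,A_kv_j)-(A_k^*v_k,A_j^*v_j)\Big].$$
Use (6) with $m=1$ and the matrix inequality $c\le\mu I$. Then use (8) and the first estimate. This yields
$$Q(v)\ge\sum_k\Big(\|Av_k\|^2-\|\mu^{1/2}v_k\|^2-o(1)N(v_k)^2\Big)\ge\Big(\frac{\kappa}{1+\kappa}-o(1)\Big)\sum_k\|Av_k\|^2 .$$
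Since $\|v_k\|\le N(v_k)\le C\|Av_k\|$, the second estimate follows. ∎

It follows that
$$\|u\|\le C\|Au\|,\qquad\|v\|^2\le C\,Q(v)\tag{9}$$
for all $u,v\in L^2$ for which the right sides, computed in the sense of distributions, are finite. To see this, multiply by $\chi(z/r,x/r^2)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The commutators of this cutoff with $A_j$ and $A_j^*$ are uniformly $O(1/r)$. Now apply (F) and let $r\to\infty$.

## 5. Proof of the theorem

Fix $a_0$ so that Proposition 3 holds for $a\le a_0$. Let $f$ be a smooth CR function on $M$, and put
$$g_j=A_j\big(e^{|z|^2/2}f\big)=e^{|z|^2/2}(Z_j-L_j)f .$$
These functions are supported in $K$, tend to $0$ in $C^\infty$ as $a\to0$, and satisfy $A_jg_k=A_kg_j$.

**Step 1: solving $Au=g$.** By (9), the closed operator $A$ with domain $\{u\in L^2:Au\in L^2\}$ has closed range. Write $g=Au+v$ with $v$ orthogonal to that range. Orthogonality gives $\sum_jA_j^*v_j=0$. Since the $A_j$ commute, we also have $A_jv_k=A_kv_j$. Thus $Q(v)=0$, and $v=0$ by (9). Hence
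$$Au=g,\qquad\|u\|\le C\|g\|.$$
The function $f_a=f-e^{-|z|^2/2}u$ therefore satisfies $Z_jf_a=0$ for all $j$.

**Step 2: support.** Fix $\chi\in C_c^\infty$ equal to $1$ near $K$ and supported in a set $K_1=\{|z|\le r,\ |x|\le r\}$. Put $q=(1-\chi)e^{-|z|^2/2}u$. Outside $K$ we have $Z_j=L_j$ and $g=0$. So $L_jq=-(L_j\chi)e^{-|z|^2/2}u$ lies in $L^2$ and is supported in $K_1$.

Take the first inequality of (9) for $a=0$ and rescale it by a dilation $(z,x)\mapsto(tz,t^2x)$, under which the $L_j$ are homogeneous. This gives
$$\|e^{|z|^2/4}\varphi\|\le C\sum_j\|e^{|z|^2/4}L_j\varphi\|$$
whenever both sides are finite. We deduce:

> $(*)$ Let $F$ be a smooth CR function on $M$ with $|F|\le1$ on $K_1$. If $e^{|z|^2/4}F^pq\in L^2$ for every $p\in\mathbb N$, then $q=0$ on $\{|F|>1\}$.

Indeed, for $\varphi=F^pq$ we have $L_j\varphi=F^pL_jq$, so the right side stays bounded as $p\to\infty$.

First apply $(*)$ to $F=z_j/r$, which is allowed because $e^{|z|^2/2}q\in L^2$. It shows that $q$ is supported in $\{\max_j|z_j|\le r\}$. Let $b=1+\max|H|$, the maximum being taken over this polydisc.

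Next, for $x^0\in\mathbb R^d$ with $|x^0|>r+b$, take
$$F=\exp\Big(1-\sum_l(w_l-x^0_l)^2\Big),\qquad |F|=\exp\big(1+|H(z)|^2-|x-x^0|^2\big).$$
This function is bounded on $\operatorname{supp}q$, and $|F|\le1$ on $K_1$. By $(*)$, $q=0$ where $|x-x^0|<1$. Hence $u$ is supported in
$$K'=\{\max_j|z_j|\le r,\ |x|\le r+b\},$$
which depends on neither $a$ nor $f$.

**Step 3: smoothness and convergence.** Fix an open ball $B\supset K'$, and let $\varphi\in C_c^\infty(B)$. Apply (3) to each real coordinate derivative $\partial_i$, multiplied by a fixed cutoff equal to $1$ on $B$. Together with (7) and $\mu\le C(1+|\xi|)$, this gives
$$\|\varphi\|_{1/2}^2=\|\varphi\|_{-1/2}^2+\sum_i\|\partial_i\varphi\|_{-1/2}^2\le\|\varphi\|^2+C\sum_i\|\mu^{-1/2}\partial_i\varphi\|^2\le C\|A\varphi\|^2 .$$
By (F), the bound $\|\varphi\|_{1/2}\le C\|A\varphi\|$ extends to every $\varphi\in L^2$ with compact support in $B$ and $A\varphi\in L^2$.

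Suppose $u\in W^s$ for some $s\ge0$. Take $\rho\in C_c^\infty(B)$ equal to $1$ near $K'$, and let $\varphi=\rho\Lambda^su$. Then
$$A_j\varphi=\rho\Lambda^sg_j+[A_j,\rho\Lambda^s]u,\qquad \Lambda^su=\varphi+[\Lambda^s,\rho]u .$$
Only the coefficients of $A_j$ on $B$ enter here, and they are bounded in $C^\infty$ uniformly in $a$. By (C), we obtain $u\in W^{s+1/2}$ and
$$\|u\|_{s+1/2}\le C_s\big(\|g\|_s+\|u\|_s\big).$$
Starting from $\|u\|\le C\|g\|$, induction gives
$$\|u\|_{s+1/2}\le C_s\|g\|_s,\qquad s=0,\tfrac12,1,\dots,$$
with $C_s$ independent of $a$ and $f$. By Sobolev's lemma, $u$ is smooth for each $a\le a_0$, and it tends to $0$ uniformly with all derivatives as $a\to0$. This proves assertions 1 and 2.

**Step 4: the embedding.** Apply assertions 1 and 2 to the $n+d$ coordinate functions. We obtain a CR map $\Phi_a=(z_a,w_a):M_a\to\mathbb C^{n+d}$ that equals the inclusion outside $K'$ and converges to it in $C^\infty$.

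After decreasing $a_0$, the derivative of $(z_a,\operatorname{Re}w_a)$ is everywhere within $1/2$ of the identity. So this map is a diffeomorphism of $\mathbb C^n\times\mathbb R^d$, and $\Phi_a$ embeds $M$ as a graph that is $C^1$-close to $M$. For small $a$ the graph is generic, so its induced bundle $T^{0,1}$ has rank $n$. That bundle contains the rank $n$ bundle $d\Phi_a(T^{0,1}M_a)$, and hence equals it. Thus $\Phi_a$ is a CR embedding. ∎
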